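# Quantization of Poisson principal bundles and their connections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid and Williams showed that a connection on a Poisson principal bundle deforms to an equivariant bimodule connection modulo $\hbar^2$. We quantize both the bundle and the connection to all orders. The structure group may be any compact connected or simply connected Poisson–Lie group, so every finite-dimensional real Lie bialgebra occurs. The main step is a quantization theorem for proper Poisson actions, which need not be free. In particular, every Poisson homogeneous space of a compact connected Poisson–Lie group has an equivariant quantization.

## 1. Introduction

### Setting

Scalars are $\Bbbk=\mathbb R$ or $\mathbb C$. Let $G$ be a connected Poisson–Lie group with Lie bialgebra $(\mathfrak g,\delta)$, and write $\delta\xi=\delta^1_\xi\otimes\delta^2_\xi$. A right action of $G$ on a Poisson manifold $(X,\pi)$, with fundamental vector fields $\tilde\xi$, is *Poisson* if
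$$\tilde\xi\{p,q\}=\{\tilde\xi p,q\}+\{p,\tilde\xi q\}+\widetilde{\delta^1_\xi}(p)\,\widetilde{\delta^2_\xi}(q).\tag{1}$$
Let $H=U_\hbar\mathfrak g$ be the Etingof–Kazhdan quantization, with counit $\epsilon$. It contains $\mathfrak g$ as a subspace.

For $1\le n\le\infty$ put $W_n=W[[\hbar]]/\hbar^n$, where $\hbar^\infty=0$. Maps are $\Bbbk[[\hbar]]$-linear, and are called continuous or differential if all their coefficients are. We write
$$C^\infty(Y)[[\hbar]]\,\hat\otimes\, C^\infty(Y')[[\hbar]]=C^\infty(Y\times Y')[[\hbar]].$$

### Previous results

Majid and Williams [MW, Theorem 6.2] consider a principal bundle $X\to M$ with a Poisson action and compatible contravariant connections on $X$ and $G$. They deform each classical connection to an equivariant bimodule connection $\nabla_P+\frac\hbar2\Gamma$ modulo $\hbar^2$. They do not construct a quantization of the bundle.

The following results hold to all orders.

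* For $\delta=0$, invariant star products exist for proper actions, by Dolgushev's extension [Do] of Kontsevich's theorem [Ko]. Quantum momentum maps are constructed in [ENST]. In [BNWW] the total space is deformed as a module over the base, with $G$ undeformed.
* Structures induced by a Drinfeld twist are treated in [ABPS, AS, EdK].
* Various classes of homogeneous spaces and moduli spaces are treated in [EK3, DO, EE2, LS].
* The closest result I know is Halbout's quantization of quasi-Poisson principal bundles [Ha]. After twisting, it concerns free actions of simply connected *coboundary* Poisson–Lie groups. It does not treat connections.
* Pridham's derived quantization theorems [Pr] give curved $A_\infty$ deformations. Here we need strict algebras and actions.

### New results

Call $G$ **admissible** if it contains a compact torus $K$, possibly trivial, with
$$\delta(\mathfrak k)=0,\qquad \mathrm H^1(G/K;\mathbb R)=\mathrm H^2(G/K;\mathbb R)=0.$$
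We then fix such a $K$. The following groups are admissible for *every* Poisson–Lie structure.

* Groups with finite fundamental group. Take $K=1$ and use $\pi_2(G)=0$.
* Compact connected groups. Take for $K$ the identity component of the centre. The cocycle $G\to\wedge^2\mathfrak g$ integrating $\delta$ restricts to a homomorphism on $K$, so it vanishes there. The quotient $G/K$ is compact semisimple.

**Theorem A (actions).** *Let $G$ act on $X$ by a Poisson action. Let $K\subset G$ be a torus with $\delta(\mathfrak k)=0$ and $\mathrm H^2(\mathfrak g,\mathfrak k;C^\infty(X))=0$. Then there are a star product $\star$ and an action $\phi$ of $H$ by differential operators which make $P=(C^\infty(X)[[\hbar]],\star)$ an $H$-module algebra, with*
$$p\star q=pq+\tfrac\hbar2\{p,q\}+O(\hbar^2),\qquad \phi(\xi)=\tilde\xi+O(\hbar),\qquad \phi(z)=\tilde z\quad(z\in\mathfrak k).$$
*If $G$ is admissible and acts properly, the hypothesis holds, and one can arrange $\phi(\xi)=\tilde\xi+O(\hbar^2)$.*

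Thus every Poisson action of a compact connected Poisson–Lie group can be quantized.

For the remaining statements, let $G$ be admissible, let $X\to M$ be a principal $G$-bundle with a Poisson action, and let $P$ be as in the last sentence of Theorem A.

**Theorem B (bundles).**

1. *The invariant algebra $A=P^H$ is isomorphic to $C^\infty(M)[[\hbar]]$ with a star product.*
2. *There is a topological Hopf algebra $F=(C^\infty(G)[[\hbar]],\star)$ quantizing $G$, independent of $X$, such that $P$ is an $F$-comodule algebra with coinvariants $A$.*
3. *The extension is Hopf–Galois, meaning that*
$$P\hat\otimes A\hat\otimes P\to P\hat\otimes P\to P\hat\otimes F\to0$$
*is exact. The maps are $p\otimes a\otimes q\mapsto pa\otimes q-p\otimes aq$ and $p\otimes q\mapsto(p\otimes1)\Delta_P(q)$.*
4. *If $X$ is trivial over $U\subset M$, then $P_U\cong A_U\hat\otimes F$ as a left $A_U$-module, an $H$-module and an $F$-comodule.*

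The universal horizontal forms are $\mathcal U=\ker(A\hat\otimes P\to P)$, with differential $d_ua=1\otimes a-a\otimes1$. A **universal connection** is a continuous $H$-linear map $\nabla^u:P\to\mathcal U$ with
$$\nabla^u1=0,\qquad \nabla^u(ap)=(d_ua)p+a\nabla^up.\tag2$$
This is the smooth version of a strong connection [DGH].

A **horizontal calculus of order $n\le\infty$** is $\mathcal B=\Omega^1_{\rm hor}(X)_n$ together with:

* an $A$–$P$-bimodule structure;
* an $H$-action in which $\mathfrak k$ acts by Lie derivatives and $h(a\beta p)=a(h_{(1)}\beta)(h_{(2)}p)$;
* a derivation $d:A\to\mathcal B^H$.

These must be given by differential or bidifferential operators and be classical modulo $\hbar$. A **connection in $\mathcal B$** is a differential $H$-linear map $P/\hbar^n\to\mathcal B$ satisfying (2) with $d$ in place of $d_u$. The formula $a\otimes p\mapsto-(da)p$ restricts to an $H$-linear bimodule map $\kappa:\mathcal U\to\mathcal B$ with $\kappa(d_ua)=da$.

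**Theorem C (connections).**

1. *Universal connections exist, and each is a bimodule connection.*
2. *Every connection in a horizontal calculus of any order equals $\kappa\nabla^u$ for some universal connection $\nabla^u$, defined to all orders.*
3. *If $\mathcal B$ has order $n$ and $m\le n$, every connection in $\mathcal B/\hbar^m$ extends to a connection in $\mathcal B$.*

**Corollary D.** *Every principal connection on $X$ is the classical limit of a universal connection. If contravariant connections as in [MW, Definition 5.1] are given, then each connection $\nabla_P+\frac\hbar2\Gamma$ of [MW, Theorem 6.2], with its braiding, is the image under $\kappa$ of an equivariant bimodule connection defined to all orders.*

There are two limitations. First, Theorems B and C are not proved for non-admissible groups, which are necessarily noncompact with infinite fundamental group. Second, the all-order bimodule property holds in the universal calculus. Section 7 shows that it can fail at order $\hbar^2$ in a calculus of classical dimension.

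## 2. Results used

Let $\mathsf T(X)$ and $\mathsf D(X)$ denote polyvector fields and polydifferential operators, graded so that functions have degree $-1$. Let $\mathsf T_d,\mathsf D_d$ be their analogues for $\Bbbk[[y^1,\dots,y^d]]$. For a graded space $V$, let $T^c(V)$ and $L(V)$ be the cofree conilpotent coalgebra and Lie coalgebra on $V$. Both have a projection $\operatorname{pr}$ to $V$.

**(I) Quantization of Lie bialgebras** [EK1, EK2]. A graded Lie bialgebra $\mathfrak a$ has a quantization $Q(\mathfrak a)=S(\mathfrak a)$, whose product and coproduct are series of universal expressions in the bracket and cobracket. The terms without cobrackets give the enveloping algebra of $\mathfrak a=S^1(\mathfrak a)$, and
$$\Delta\xi=\xi\otimes1+1\otimes\xi+\tfrac12\delta\xi+(\text{terms with at least two cobrackets}).$$
Every universal expression can be written as cobrackets followed by brackets. So the series converge for conilpotent $\mathfrak a$, and for $\mathfrak a_\hbar=(\mathfrak a[[\hbar]],\hbar\delta)$. For the same reason, elements of $\ker\delta$ are primitive and their commutators are undeformed. A morphism or derivation $f$ of Lie bialgebras induces a morphism or biderivation $Q(f)$, namely its usual extension to $S(\mathfrak a)$. We put $H=Q(\mathfrak g_\hbar)$.

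**(II) Tamarkin's construction** [Ta; Hi; GH; EE1]. For $V=\mathsf D(X)$ or $\mathsf D_d$, the braces make $T^c(V)$ a bialgebra. On nonempty words,
$$\operatorname{pr}\big(x\cdot(y_1|\cdots|y_r)\big)=x\{y_1,\dots,y_r\},$$
and the projection of a product is zero if the left word has length at least two. The differential is the commutator $[\mu,\cdot]$ with the pointwise product $\mu$.

Dequantization makes $L(V)$ a dg Lie bialgebra, with an isomorphism of dg bialgebras
$$Q(L(V))\cong T^c(V)$$
which is the identity on $V$. In (I) we use the functor $Q$ of this construction.

The resulting $G_\infty$-structure is the Chevalley–Eilenberg differential on $S(L(V)[1])$. Its components $l^{p_1,\dots,p_r}$ are universal expressions in the braces and $\mu$, and vanish for $r\ge3$. Here $l^1=\partial$ is the Hochschild differential and $l^{1,1}$ is the Gerstenhaber bracket. For a formal vector field $v$,
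$$l^{1,q}(v,\cdot)=0\qquad(q\ge2).\tag3$$
See [CV, §5], in particular Proposition 5.5.

**(III) Local formality** (Tamarkin and Halbout; see [CV, §9 and Theorem A.1.1]). There is a $GL_d$-equivariant $G_\infty$-morphism $\Psi:\mathsf T_d\to\mathsf D_d$ with polydifferential components, such that $\Psi^1$ is the Hochschild–Kostant–Rosenberg (HKR) map and:

* (a) $\Psi^{1,\dots,1}$ vanishes on two or more arguments which are all vector fields;
* (b) $\Psi^{1,p_2,\dots,p_r}(v,\dots)=0$ if $r\ge2$ and $v$ is a linear vector field.

**(IV) Fedosov resolutions** [Do]. Let $\mathcal T,\mathcal D$ be the bundles with fibres $\mathsf T_d,\mathsf D_d$ associated with $TX$. A torsion-free connection determines flat connections $d_F$ on them, with no cohomology in positive form degree. There are isomorphisms $\tau$ from $\mathsf T(X),\mathsf D(X)$ onto the flat sections, which preserve products, brackets, braces and the HKR map.

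In a chart, $d_F=d_{\rm dR}+[B,\cdot]$, where $B$ is a Maurer–Cartan one-form with values in formal vector fields. Under a change of chart, $B$ transforms tensorially up to a one-form with values in linear vector fields. The construction is equivariant under diffeomorphisms preserving the connection.

**(V) Convolution** [RW]. If $R$ is a dg Gerstenhaber algebra and $V$ is a $G_\infty$-algebra, then $R\otimes V$ is an $L_\infty$-algebra. Its operations are $l_1=d_R+l^1$ and
$$l_n(r_1v_1,\dots,r_nv_n)=\sum_w\pm\, w(r_1,\dots,r_n)\;l\big(w^*(v_1,\dots,v_n)\big)\qquad(n\ge2).\tag4$$
Here $w$ runs over a basis of multilinear products of Lie words, and $w^*$ is the dual basis. The same formula turns a $G_\infty$-morphism into an $L_\infty$-morphism.

Dually, a degree-one element of $R\otimes V$ defines a morphism of Gerstenhaber coalgebras $R^*\to S(L(V)[1])$, suitably completed. The Maurer–Cartan (MC) equation says that this morphism commutes with the differentials after projection to $V$.

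Call $r\in R$ *central* if $[r,R]=0$. If $r_i$ is central, only terms in which $v_i$ forms a word of length one contribute to (4).

## 3. Three lemmas

The first lemma shows that quantization is compatible with twisting. Its commutator argument is modelled on [CV, Proposition 5.5], which goes back to Halbout.

**Lemma 1.** *If $x\in\mathfrak a$ and $\delta x=0$, then $Q(\operatorname{ad}_x)$ is the graded commutator $[x,\cdot]$ in $Q(\mathfrak a)$.*

*Proof.* It suffices to treat $Q(\mathfrak a_\hbar)$, where $\hbar$ counts cobrackets. Put $e_x=[x,\cdot]-Q(\operatorname{ad}_x)$. This derivation vanishes modulo $\hbar$ and kills $\ker\delta$.

Let $y\in\ker\delta$ have degree zero. Since $e_x(y)=0$, the derivations $e_x$ and $[y,\cdot]$ commute. Also $[Q(\operatorname{ad}_y),e_x]=e_{[y,x]}$. Hence
$$e_{[y,x]}=-[e_y,e_x].\tag5$$

Suppose $e_x\equiv0 \bmod \hbar^n$ for all pairs $(\mathfrak a,x)$. Given one pair, let $\mathfrak f$ be the free Lie algebra on the Lie coalgebra $\mathfrak a\oplus\Bbbk x'$, where $\delta x'=0$. Extend the cobracket as a cocycle. Then $\mathfrak f$ is a Lie bialgebra which surjects onto $\mathfrak a$ with $x'\mapsto x$.

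Let $y$ be the derivation of $\mathfrak f$ that counts occurrences of $x'$. Then $\mathfrak f\rtimes\Bbbk y$ is a Lie bialgebra with $\delta y=0$ and $[y,x']=x'$. By (5), $e_{x'}\equiv0\bmod\hbar^{2n}$. Restricting to $\mathfrak f$ and projecting to $\mathfrak a$ gives $e_x\equiv0\bmod\hbar^{2n}$. By induction, $e_x=0$. ∎

**Lemma 2.** *In $H$ we have $\xi\eta-\eta\xi\equiv[\xi,\eta]\bmod\hbar^2$. Hence $H/\hbar^2\cong(U\mathfrak g)_2$ as algebras.*

*Proof.* Write the difference as $\hbar c(\xi,\eta)+O(\hbar^2)$. Applying $\Delta$ and using the cocycle identity for $\delta$ shows that $c(\xi,\eta)$ is primitive, so it lies in $\mathfrak g$. It is an antisymmetric universal expression with one cobracket.

Up to scale, only one multilinear Lie word in three letters is antisymmetric in two given letters. So, in terms of the derivation $\vartheta=[\,,]\circ\delta$,
$$c(\xi,\eta)=t\big([\vartheta\xi,\eta]+[\xi,\vartheta\eta]\big)=t\,\vartheta[\xi,\eta]$$
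for a universal constant $t$. The Jacobi identity in $H$ gives $t\sum_{\rm cyc}[\xi,\vartheta[\eta,\zeta]]=0$.

For standard $\mathfrak{sl}_3$, the map $\vartheta$ kills each Cartan element $h$ and multiplies $e_1,e_2$ by the same scalar $b\ne0$. On $(h,e_1,e_2)$ the cyclic sum is $b[h,[e_1,e_2]]$, which is nonzero for suitable $h$. So $t=0$. ∎

The next lemma is a standard van Est argument.

**Lemma 3.** *Let an admissible $G$ act properly on $Y$, and let $W$ be the space of smooth sections of an equivariant vector bundle on $Y$. Then $\mathrm H^i(\mathfrak g,\mathfrak k;W)=0$ for $i=1,2$.*

*Proof.* The relative complex is $\Omega^\bullet(G/K,W)^G$. Let $\alpha$ be a cocycle of degree $1$ or $2$. The de Rham complex of $G/K$ is exact in these degrees. It consists of nuclear Fréchet spaces and its differentials have closed range, so it remains exact there after completed tensoring with $W$. Thus $\alpha=d\beta$ for some $\beta\in\Omega^\bullet(G/K,W)$.

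Properness gives a cutoff function $\chi\in C^\infty(Y)$ with $\int_G g\cdot\chi\,dg=1$, where the integration is over a compact set locally on $Y$. Then $\int_G g\cdot(\chi\beta)\,dg$ is an invariant primitive of $\alpha$. ∎

## 4. Proof of Theorem A

We encode the action as an MC element, transport it by formality, remove its higher homotopies, and apply $Q$. For $\delta=0$, formality with Lie algebra cochains as coefficients appears in [Do, §6]. The use of dequantization on bar constructions follows [Ta, Ha]. The treatment of $K$ is in the spirit of [CV, §7] and [ENST].

### Step 1. The classical MC element

Let $R=\wedge\mathfrak g^*[[\hbar]]$ be the dg Gerstenhaber algebra dual to $S(\mathfrak g_\hbar[1])$. Its differential is the Chevalley–Eilenberg differential. Its bracket is dual to $\hbar\delta$.

Let $\rho\in\mathfrak g^*\otimes\mathsf T^0(X)$ be $\xi\mapsto\tilde\xi$. There is a nonzero constant $c$, depending only on sign and normalization conventions, such that
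$$\gamma_0=\rho+c\hbar\pi$$
is MC in $R\otimes\mathsf T(X)$. Indeed, the components of the MC equation of degrees $0,1,2$ in $\mathfrak g^*$ are respectively $[\pi,\pi]=0$, equation (1), and the homomorphism property of $\rho$.

### Step 2. Transport by formality

Choose a $K$-invariant torsion-free connection on $X$. For a chart $U$, put $R_U=\wedge\mathfrak g^*\otimes\Omega(U)[[\hbar]]$, with $\Omega(U)$ central. Tensor products with $\Omega(U)$ mean smooth families. Give weight one to $\hbar$, to $\mathfrak g^*$ and to one-forms. The product and bracket of $R_U$ add weights, so all series below converge.

By (3), twisting $R_U\otimes\mathsf D_d$ by $B$ only adds $[B,\cdot]$ to $l_1$. The twisted algebras therefore glue to an $L_\infty$-algebra
$$\mathcal E=\wedge\mathfrak g^*\otimes\Omega(X,\mathcal D)[[\hbar]],\qquad l_1=d_R+d_F+\partial,$$
whose higher operations are fibrewise. The map $\tau:R\otimes\mathsf D(X)\to\mathcal E$ is an injective strict morphism. The same statements hold for polyvector fields.

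The element $\Theta=B+\tau\gamma_0$ is MC in $R_U\otimes\mathsf T_d$. Put
$$\gamma=\sum_{n\ge1}\tfrac1{n!}\Psi_n(\Theta,\dots,\Theta)-B.$$
By (III)(b), adding to $B$ a one-form with values in linear vector fields does not change $\gamma$. Together with $GL_d$-equivariance, this shows that $\gamma$ is a globally defined MC element of $\mathcal E$. By (III)(a), $\gamma\equiv\tau\rho\bmod\hbar$. Its component in $\Omega^0(X,\mathcal D^1)[[\hbar]]$ is $c\hbar\,\tau\mathrm{HKR}(\pi)+O(\hbar^2)$.

### Step 3. The torus

Since $\delta(\mathfrak k)=0$, the torus $K$ acts on $R$ by automorphisms and fixes $\pi$. So it acts on $\mathcal E$ by strict automorphisms and fixes $\gamma$.

For $z\in\mathfrak k$, let $\iota_z$ be the sum of contraction with $z$ on $\wedge\mathfrak g^*$ and contraction with $\tilde z$ on forms. It is a derivation of the product of $R_U$. Because $\delta z=0$, it is also a derivation of the bracket. Call an element of $\mathcal E$ *basic* if it is $K$-invariant and killed by all $\iota_z$.

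In a chart, the infinitesimal action of $z$ on $\mathcal E$ is
$$\mathcal L_z=[\iota_z,d_R+d_{\rm dR}]+[\ell_z,\cdot],\qquad \ell_z=(\partial_j\tilde z^i)\,y^j\partial_{y^i}.$$
For a function $f$ we have $\mathcal L_z\tau f=\tau(\tilde z)\tau f$ and $d_{\rm dR}\tau f=-B\tau f$. It follows that
$$\iota_zB+\tau\tilde z=\ell_z.\tag6$$
Thus $\iota_z\Theta=\ell_z$, and (III)(b) gives $\iota_z(B+\gamma)=\ell_z$. Hence
$$\gamma\in\tau\rho+\hbar\,\mathcal E^1_{\rm basic}.\tag7$$

Let $\gamma$ be any element satisfying (7), and let $u$ be basic. We claim that
$$d_\gamma u=\sum_{n\ge0}\tfrac1{n!}\,l_{n+1}(\gamma,\dots,\gamma,u)$$
is basic. It is clearly invariant. The element $\iota_z\gamma=\tau\tilde z$ is a fibrewise vector field with central coefficients. So (3) and (6) give
$$\iota_zd_\gamma u=[\iota_z,d_R+d_{\rm dR}]u+[\iota_zB+\tau\tilde z,u]=\mathcal L_zu=0.$$

Modulo $\hbar$ we have $d_\gamma=\mathsf d:=d_{\rm CE}+d_F+\partial$, where $d_{\rm CE}=d_R+[\tau\rho,\cdot]$.

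### Step 4. Removing the homotopies

Give $\wedge^r\mathfrak g^*\otimes\Omega^s(X,\mathcal D^j)$ the type $(r,s,j)$. Write $\gamma=\gamma'+\gamma''$, where $\gamma'$ has types $(0,0,1)$ and $(1,0,0)$. Then $\gamma''$ has types $(0,1,0)$ and $(r,s,-1)$ with $r+s=2$. We remove $\gamma''$ by gauge transformations preserving (7).

Suppose $\gamma''=\hbar^n\beta+O(\hbar^{n+1})$ with $n\ge1$. Then
$$0=\mathrm{MC}(\gamma)\equiv\mathrm{MC}(\gamma')+\hbar^n\mathsf d\beta\pmod{\hbar^{n+1}}.$$
The linear terms of $\mathrm{MC}(\gamma')$ have $j\ge0$ and $s\le1$. The nonlinear terms have $s=0$. By (II) and (4), their coefficients are products of at most two Lie words in $R^0\oplus R^1$. So they have $r\le2$, and hence $j\ge0$.

Thus $\mathrm{MC}(\gamma')$ has no component with $j=-1$ and none of type $(0,2,0)$. Write $\beta=\beta_{-1}+\beta_0$ according to $j$. Since $\partial$ kills functions, we obtain
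$$\mathsf d\beta_{-1}=0,\qquad d_F\beta_0=0.$$
By (7), $\beta_{-1}$ is basic and $\beta_0$ is invariant.

By (IV) and averaging over $K$, we have $\beta_0=d_Fu_0$ with $u_0$ invariant of type $(0,0,0)$. Such an element is basic.

We next find a basic $u_{-1}$ with $\mathsf du_{-1}=\beta_{-1}$. Write $\beta_{-1}=b^{0,2}+b^{1,1}+b^{2,0}$ according to $(r,s)$.

1. We have $b^{0,2}=d_Fv$ with $v$ invariant. Choose a $K$-invariant projection $\sum_i\theta^i\otimes z_i:\mathfrak g\to\mathfrak k$. Then $v-\sum_i\theta^i\iota_{z_i}v$ is basic. Subtracting its differential, we may assume $b^{0,2}=0$.
2. Now $b^{1,1}$ is $d_F$-closed and, by basicness, lies in $\big((\mathfrak g/\mathfrak k)^*\otimes\Omega^1(X,\mathcal D^{-1})\big)^K$. It has a $d_F$-primitive in $\big((\mathfrak g/\mathfrak k)^*\otimes\Omega^0(X,\mathcal D^{-1})\big)^K$, which is basic. So we may also assume $b^{1,1}=0$.
3. Then $b^{2,0}$ is $d_F$-closed, so it is a cocycle in $C^2(\mathfrak g,\mathfrak k;C^\infty(X))$. It is exact by hypothesis.

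Put $u=u_0+u_{-1}$ and follow the gauge flow $\dot\gamma=-\hbar^nd_\gamma u$ for unit time. This preserves the MC equation and, by Step 3, condition (7). It changes $\gamma$ by $-\hbar^n\mathsf du$ modulo $\hbar^{n+1}$, so the new $\gamma''$ is $O(\hbar^{n+1})$.

These transformations converge, and in the limit $\gamma''=0$. The part of the MC equation with $s=1$ then reads $d_F\gamma=0$. Therefore $\gamma=\tau(m+\varrho)$ for an MC element of $R\otimes\mathsf D(X)$ with
$$m\in\hbar\,\mathsf D^1(X)[[\hbar]],\qquad\varrho\in\mathfrak g^*\otimes\mathsf D^0(X)[[\hbar]].$$
By (7), $\varrho\equiv\rho\bmod\hbar$ and $\varrho(z)=\tilde z$ for $z\in\mathfrak k$.

The first-order term of type $(0,0,1)$ changed only by a Hochschild coboundary, which is symmetric. Hence
$$m(p,q)-m(q,p)=c'\hbar\{p,q\}+O(\hbar^2)$$
for a universal constant $c'$.

### Step 5. A morphism of Lie bialgebras

Let $L=L(\mathsf D(X))$, with differential $d_L$. By cofreeness, $\varrho$ lifts uniquely to a Lie coalgebra map $\hat\varrho:\mathfrak g_\hbar\to L[[\hbar]]$. The coalgebra morphism attached to $m+\varrho$ in (V) is
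$$\xi_1\cdots\xi_r\mapsto e^m\,\hat\varrho(\xi_1)\cdots\hat\varrho(\xi_r).$$
For $r=0$, the MC equation says that $\star=\mu+m$ is associative. For $r=1,2$, it says that $\operatorname{pr}E_1=\operatorname{pr}E_2=0$, where
$$E_1(\xi)=(d_L+\operatorname{ad}_m)\hat\varrho\xi,\qquad E_2(\xi,\eta)=[\hat\varrho\xi,\hat\varrho\eta]-\hat\varrho[\xi,\eta].$$

Since $d_L+\operatorname{ad}_m$ is a coderivation,
$$\delta_LE_1=\hbar\,(E_1\otimes\hat\varrho+\hat\varrho\otimes E_1)\,\delta.$$
Likewise, the cocycle identities in $L$ and $\mathfrak g$ express $\delta_LE_2$ as $\hbar$ times terms linear in $E_2$. So the lowest nonzero coefficient of $E_i$ would take values in $\ker\delta_L=\mathsf D(X)$. There $\operatorname{pr}$ is injective, so $E_1=E_2=0$.

Thus $\hat\varrho$ is a morphism of Lie bialgebras whose image is killed by $d_L+\operatorname{ad}_m$.

### Step 6. The module algebra

Applying $Q$ and (II), we obtain a bialgebra morphism
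$$f:H\to T^c(\mathsf D(X))[[\hbar]].$$
By Lemma 1, $Q(d_L+\operatorname{ad}_m)=[\mu+m,\cdot]$. Hence the image of $f$ commutes with the one-letter word $\star$.

Put $\bar\phi=\operatorname{pr}f$. It takes values in the differential operators $\mathsf D^0(X)[[\hbar]]$. As $f$ is a coalgebra map,
$$f(h)=\epsilon(h)+\bar\phi(h)+\big(\bar\phi(h_{(1)})\,|\,\bar\phi(h_{(2)})\big)+\cdots.$$
Set $\phi(h)=\epsilon(h)\,\mathrm{id}+\bar\phi(h)$. An operator with one argument accepts at most one insertion, so projecting $f(hh')=f(h)f(h')$ gives $\phi(hh')=\phi(h)\phi(h')$. Projecting $f(h)\cdot\star=\star\cdot f(h)$ gives
$$\phi(h)(p\star q)=\phi(h_{(1)})p\star\phi(h_{(2)})q.\tag8$$
We have $\phi(\xi)\equiv\tilde\xi\bmod\hbar$. Also $\phi(z)=\tilde z$, because $\hat\varrho(z)=\varrho(z)$. In particular $\star$ is $K$-invariant.

Antisymmetrizing (8) at order $\hbar$ shows that $c'\pi$ satisfies (1). Comparing with (1) for $\pi$, in the example $X=G=SU(2)$ with $\delta\ne0$, gives $c'=1$.

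The symmetric part of the first coefficient of $m$ is a Hochschild coboundary, by the HKR theorem. Averaging its primitive over $K$ gives a $K$-invariant equivalence after which $\star=\mu+\frac\hbar2\{\,,\}+O(\hbar^2)$. The deformed algebra has a unit $1+O(\hbar^2)$, which is $K$-invariant. Conjugating by pointwise multiplication by it, we make the unit equal to $1$.

By (8), the map $h\mapsto\phi(h)1$ is idempotent for convolution. It equals $\epsilon$ modulo $\hbar$, so it is invertible and therefore equals $\epsilon$. Thus $P$ is an $H$-module algebra.

Finally, let $G$ be admissible and act properly. The cohomological hypothesis holds by Lemma 3. Write $\phi(\xi)=\tilde\xi+\hbar v(\xi)+O(\hbar^2)$. By (1) and (8), each $v(\xi)$ is a vector field. By Lemma 2, $v$ is a cocycle, and it vanishes on $\mathfrak k$. Lemma 3 gives $v(\xi)=[\tilde\xi,w]$ for a $K$-invariant vector field $w$. Conjugation by $e^{\hbar w}$ removes $v$ and preserves the other normalizations. ∎

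## 5. Proof of Theorem B

Let $E$ be an equivariant vector bundle. A *deformed action* on $\Gamma(E)_n$ is an action of $H$ by differential operators which is classical modulo $\hbar$ and exactly classical on $\mathfrak k$. Since $\mathfrak k$ consists of primitive elements, completed tensor products of deformed actions are deformed actions.

Let $E,E'$ be bundles over $Y,Y'$. A *differential operator along* $f:Y\to Y'$ is a map $\Gamma(E')\to\Gamma(E)$ given by a section of $\operatorname{Hom}(f^*J^rE',E)$ for some $r$, where $J^r$ denotes jets.

**Lemma 4.** *Let $f$ be equivariant, let $G$ act properly on $Y$, and let $\Gamma(E')_n,\Gamma(E)_n$ carry deformed actions. For $m\le n$, every $H$-linear differential operator along $f$ defined modulo $\hbar^m$ lifts to one defined modulo $\hbar^n$.*

*Proof.* Let $m<n$, and represent the operator by a polynomial $T$ in $\hbar$ of degree less than $m$. Its coefficients commute with $\mathfrak k$. Write
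$$\phi(h)T-T\phi'(h)\equiv\hbar^mb(h)\pmod{\hbar^{m+1}}.$$
Then $b$ is a derivation on $U\mathfrak g$. Its restriction to $\mathfrak g$ is a cocycle vanishing on $\mathfrak k$, with values in the sections of some $\operatorname{Hom}(f^*J^rE',E)$.

By Lemma 3, adding $\hbar^m$ times a suitable $K$-invariant operator to $T$ makes $b$ vanish on $\mathfrak g$, and hence on $U\mathfrak g$. Iterate. ∎

**Proof of (1).** Give $M$ the trivial action. Pullback from $M$ is $H$-linear modulo $\hbar^2$, so it lifts to an $H$-linear differential operator $j:C^\infty(M)[[\hbar]]\to P$. Replacing $j$ by $j(1)^{-1}\star j$, we may assume $j(1)=1$.

The map $j$ is injective. The leading coefficient of any element of $P^H$ is $G$-invariant, so successive approximation shows that $j$ is onto $P^H$. For a local section $\varsigma$ of $X$, the operator $\varsigma^*j=\mathrm{id}+O(\hbar)$ has a differential inverse. So the product transported to $M$ is bidifferential.

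**Proof of (2).** Apply Theorem A to $G$ acting on itself. Keep only the resulting $H$-module $F=C^\infty(G)[[\hbar]]$ and its invariant element $1$. Let $\operatorname{ev}$ be evaluation at the identity.

Let $W=C^\infty(Y')[[\hbar]]$ carry a deformed action, and let $W'=C^\infty(N)[[\hbar]]$ for a manifold $N$. Let $H$ act on $W'\hat\otimes F$ through $F$ alone. We use two facts.

*Uniqueness: a continuous $H$-linear map $T:W\to W'\hat\otimes F$ is determined by $(1\otimes\operatorname{ev})T$.* Suppose this composite is zero. The leading coefficient of $T$ is continuous and $\mathfrak g$-linear, hence $G$-linear. Its values vanish on $N\times\{e\}$, so they vanish everywhere.

*Existence: every differential operator $t:W\to W'$ along a map $f:N\to Y'$ equals $(1\otimes\operatorname{ev})t^\sharp$ for an $H$-linear differential operator $t^\sharp$ along $(x,g)\mapsto f(x)g$.* Modulo $\hbar$, take $(t^\sharp w)(x,g)=t(g\cdot w)(x)$, and lift it by Lemma 4. The error is $\hbar$ times a differential operator along $f$, so we can iterate.

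Define the product of $F$ to be $(\operatorname{ev}\otimes\operatorname{ev})^\sharp$. Put $\Delta_F=(\mathrm{id}_F)^\sharp$ and $\Delta_P=(\mathrm{id}_P)^\sharp$. By definition, $\operatorname{ev}$ is multiplicative and is a right counit.

Each of the following identities equates two $H$-linear maps which agree after applying $\operatorname{ev}$ to the last factor. So each holds by uniqueness:

* associativity and the unit laws in $F$;
* multiplicativity, unitality and coassociativity of $\Delta_F$ and $\Delta_P$;
* the left counit law $(\operatorname{ev}\otimes1)\Delta_F=\mathrm{id}$.

The identity of $F$ is convolution invertible modulo $\hbar$, hence invertible. This gives the antipode. The Poisson bracket of $F$ satisfies (1) and vanishes at the identity, so it is the Poisson–Lie bracket.

Uniqueness also shows that continuous $H$-linear maps between modules of this kind are colinear. In particular, invariants are coinvariants. The converse follows from $h p=(1\otimes\operatorname{ev}\circ h)\Delta_Pp$.

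**Proof of (3).** The composite of the two maps is zero. Modulo $\hbar$, the second map is restriction to the closed submanifold $X\times G\cong X\times_MX$ of $X\times X$, so it is surjective.

Choose an embedding $(a_1,\dots,a_N):M\to\mathbb R^N$. By Hadamard's lemma and a partition of unity, the kernel of restriction consists of the sums
$$\sum_if_i(x,y)\big(a_i(x)-a_i(y)\big).$$
These lie in the image of the first map. So the sequence is exact modulo $\hbar$. Its terms are complete and torsion-free, so successive approximation gives exactness.

**Proof of (4).** By Lemma 4, pullback along the equivariant projection $X|_U\to G$ lifts to an $H$-linear differential operator $c_U:F\to P_U$. Multiplying on the left by $c_U(1)^{-1}\in A_U$, we may assume $c_U(1)=1$. The map
$$\Phi_U:A_U\hat\otimes F\to P_U,\qquad a\otimes f\mapsto a\star c_U(f),$$
is $A_U$-linear and $H$-linear, hence colinear. It is a differential operator on $U\times G$ equal to the identity modulo $\hbar$. So it has a differential inverse. ∎

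## 6. Proofs of Theorem C and Corollary D

**Proof of C(1).** As in [DGH], the formula $\nabla^up=1\otimes p-s(p)$ identifies universal connections with continuous maps $s:P\to A\hat\otimes P$ which are left $A$-linear and $H$-linear, split the multiplication, and satisfy $s(1)=1\otimes1$.

Choose a finite cover of $M$ by trivializing open sets $U_i$, which may be disconnected. Choose a subordinate partition of unity $\chi_i$, and functions $\psi_i$ supported in $U_i$ and equal to $1$ near $\operatorname{supp}\chi_i$. Regard these as elements of $A$ through $j$. Define maps $F\to P$ by
$$\bar c=\sum_i c_{U_i}\star\chi_i,\qquad c_i=c_{U_i}\star\psi_i+\bar c\star(1-\psi_i).$$
Each $c_i$ is $H$-linear and unital, and agrees with $c_{U_i}$ over a neighbourhood of $\operatorname{supp}\chi_i$. Put
$$s_0(p)=\sum_i(1\otimes c_i)\,\Phi_{U_i}^{-1}(p\star\chi_i),\tag9$$
extending each term by zero.

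Right multiplication by $\chi_i$ is left $A$-linear and $H$-linear, so $s_0$ is too. Also $s_0(1)=\sum\chi_i\otimes1=1\otimes1$. By locality, multiplying the two factors of $s_0(p)$ gives $\sum p\star\chi_i=p$. Thus $s_0$ defines a universal connection $\nabla^u_0$.

For any universal connection, the formula $\sigma(p\otimes a)=s(p)a$ restricts to an $A$-bimodule map
$$\sigma:\ker(P\hat\otimes A\to P)\to\mathcal U.$$
It satisfies
$$\nabla^u(pa)-(\nabla^up)a=s(p)a-s(pa)=\sigma(p\,d_ua).\tag{10}$$
This is the bimodule property.

**Proof of C(2).** Let $\nabla$ be a connection in a calculus $\mathcal B$ of order $n$. By (9), $\kappa\nabla^u_0$ is differential. Thus $t=\nabla-\kappa\nabla^u_0$ is a differential, left $A$-linear and $H$-linear map with $t(1)=0$.

With the embedding $(a_i)$ as above, consider the $H$-linear map
$$\Pi:(P/\hbar^n)^N\to\mathcal B,\qquad(p_i)\mapsto\sum_i(da_i)p_i.$$
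Modulo $\hbar$ it is the pullback of a surjective bundle map on $M$, so it has an equivariant right inverse. Lift this inverse to an $H$-linear map $r$ by Lemma 4. Then $r(\Pi r)^{-1}$ is an $H$-linear differential right inverse of $\Pi$. Composing it with $t$ gives
$$t(p)=\sum_i(da_i)\,t_i(p),$$
where the $t_i$ are $H$-linear differential operators on $P/\hbar^n$ which kill $1$.

Lift each $t_i$ to an $H$-linear differential operator $\hat t_i$ on $P$ by Lemma 4. Subtracting left multiplication by $\hat t_i(1)\in\hbar^nA$, we may assume $\hat t_i(1)=0$. Then
$$\hat t(p)=\sum_i(d_ua_i)\,\hat t_i(p)$$
is an $H$-linear map $P\to\mathcal U$ with $\kappa\hat t=t$.

To make it $A$-linear, write $s_0(p)=p'\otimes p''$, with the completed sum understood, and set
$$t^u(p)=p'\,\hat t(p'').$$
This map $P\to\mathcal U$ is continuous, left $A$-linear and $H$-linear, and it kills $1$. Since $t$ is $A$-linear and continuous,
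$$\kappa t^u(p)=p'\,t(p'')=t(p'p'')=t(p).$$
Hence $\nabla^u=\nabla^u_0+t^u$ is a universal connection with $\kappa\nabla^u=\nabla$.

**Proof of C(3).** Apply the preceding construction to $\mathcal B/\hbar^m$, and then apply the map $\kappa$ of $\mathcal B$. The resulting map extends the given connection and satisfies (2). It is differential by (9) and the formula for $t^u$. ∎

**Proof of Corollary D.** The first assertion is C(2) with $n=1$.

For the second, Theorem A and Lemma 2 identify $P$, $A$ and $H$ modulo $\hbar^2$ with the first-order objects of [MW]. Put $\mathcal B=\Omega^1_{\rm hor}(X)_2$, with the undeformed $d$, the action of $\mathfrak g$ by Lie derivatives, and the products
$$a\bullet\eta=a\eta+\tfrac\hbar2\hat\nabla^X_{da}\eta,\qquad\eta\bullet p=p\eta-\tfrac\hbar2\hat\nabla^X_{dp}\eta.$$
The transversality condition of [MW] ensures that $\hat\nabla^X$ preserves horizontal forms. The contravariant connection axioms give the bimodule laws. Poisson compatibility gives the Leibniz rule for $d$, and covariance gives compatibility with $H$. So $\mathcal B$ is a horizontal calculus of order $2$.

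By [MW, Theorem 6.2], $\nabla_P+\frac\hbar2\Gamma$ is a connection in $\mathcal B$. Indeed, their formula for $\Gamma$ is differential and kills $1$. By C(2) this connection equals $\kappa\nabla^u$. Applying $\kappa$ to (10) shows that $\kappa\sigma(p\,d_ua)$ is the value of their braiding on $p\bullet da$. ∎

## 7. Why the universal calculus is needed

The theorem of [MW] cannot extend verbatim beyond first order. If $\hat\nabla^X$ is curved, the one-forms have no corresponding associative bimodule deformation modulo $\hbar^3$ [Haw]. Even in the flat case, the bimodule property of connections can fail.

Take $\Bbbk=\mathbb C$, $M=\mathbb R^2$ with the Moyal product $[x,y]=\hbar$, and $X=M\times S^1$ with central fibre coordinate $t$. Let $\mathcal B=P\,dx\oplus P\,dy$, with $dx,dy$ central. An equivariant connection has $\nabla t=\alpha t$ for some $\alpha\in A\,dx\oplus A\,dy$.

If $\nabla$ is a bimodule connection, then
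$$\sigma(t\,dx)=\nabla(tx)-(\nabla t)x=(dx+[x,\alpha])\,t.$$
This must commute with $x$, because $t\,dx$ does. Hence $0=[x,[x,\alpha]]=\hbar^2\partial_y^2\alpha$.

So the classical connection with $\alpha=iy^2dx$ has no extension to a bimodule connection in $\mathcal B/\hbar^3$. By Theorem C, it does extend to all orders as a left connection in $\mathcal B$, and as a bimodule connection in $\mathcal U$.
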